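\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\epsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Eigenvalue-based determinants for Gaudin models\\ of arbitrary rank in arbitrary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove determinant formulas for the rational $\gl(n)$ Gaudin model, for every $n$ and with any finite-dimensional irreducible representation on each of the $N$ sites. In a non-degenerate external field, the norms of the eigenstates and the form factors of all local generators are single determinants. So are the overlaps between eigenstates of two fields related by a generic rank-one perturbation. The matrices have size $Nn(n-1)/2$ regardless of the representations, and their entries are polynomials in the eigenvalues of the conserved charges. For $su(2)$ spins of arbitrary lengths we also obtain $N\times N$ determinants, valid with both states off-shell, for the domain wall partition function and for the $S^+$ and $S^z$ form factors.
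\end{abstract}

\section{Introduction}

An eigenstate of a Gaudin model \cite{gaudin} can be labelled by its rapidities or by the eigenvalues of the conserved charges. The eigenvalues obey polynomial equations which are far easier to solve than the Bethe equations \cite{BT,EGF}, so one would like to compute physical quantities from them alone. Faribault and Schuricht \cite{FS} achieved this for $N$ spins $\frac12$. They wrote the domain wall partition function, and hence scalar products and $S^\pm$ form factors, as determinants in the eigenvalues. For $S^z$ they obtained a sum of determinants which still involves the rapidities.

Their formulas have been extended to models with a bosonic mode \cite{TF}, to XXZ couplings \cite{XXZ}, and to spins $\frac12$ accompanied by one arbitrary spin \cite{FTM}. The normalization was fixed in \cite{CND}. At higher rank, the closest results concern spin chains. Determinants in the rapidities are known for $\gl(3)$ form factors \cite{BPRS}. The functional separation of variables \cite{CGL,GLR,GPR} gives determinants of $Q$-functions at any rank for a one-parameter family of highest weights, and was recently applied to the six-dimensional representation of $su(4)$ \cite{BBLR}. For arbitrary finite-dimensional representations, Ryan and Volin \cite{RV2} constructed separated wave functions and named scalar products and form factors as the next problem. We know of no solution in that generality, either for chains or for Gaudin models.

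Here we solve this problem for Gaudin models, with no restriction on the rank or on the representations. Several ideas are borrowed. Obtaining a determinant by pairing the difference of two Baxter operators with their solutions comes from \cite{CGL,GLR}, and extracting form factors from the twist dependence comes from \cite{GPR}. Generating a basis with the charges is due to Maillet and Niccoli \cite{MN}. Ryan and Volin \cite{RV1,RV2} found that such a basis can be made independent of a twist in companion form, and Lemma \ref{indep} below is a Gaudin counterpart of their result. Our contribution is a determinant suited to all highest weights, together with the proof that it equals the scalar product with no state-dependent prefactor.

Section \ref{model} collects the known facts we use. Section \ref{part} treats the off-shell partition function for arbitrary $su(2)$ spins. The main theorem, on $\gl(n)$ scalar products, is proved in Section \ref{scal}. Form factors follow in Section \ref{ff} and applications in Section \ref{app}.

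\section{Gaudin models}\label{model}

Fix $n\ge2$ and distinct $\e_1,\dots,\e_N\in\mathbb C$. Site $i$ carries the irreducible $\gl(n)$ module $V_i$, with generators $e^{(i)}_{pq}$ and highest weight $\omega_i=(\omega_{i1}\ge\dots\ge\omega_{in}\ge0)$. Every finite-dimensional irreducible representation of $su(n)$ is of this form. We write $|\omega_i|=\sum_a\omega_{ia}$ and $\ell_{ia}=\omega_{ia}+n-a$. The external field is an $n\times n$ matrix $K$, with
\[
\det(t-K)=t^n+\chi_1t^{n-1}+\dots+\chi_n ,
\]
and the Gaudin Hamiltonians on $\bigotimes_iV_i$ are
\begin{equation}
R_i=\sum_{p,q}K_{pq}e^{(i)}_{pq}+\sum_{j\ne i}\sum_{p,q}\frac{e^{(i)}_{pq}e^{(j)}_{qp}}{\e_i-\e_j}.
\end{equation}
Near $\e_i$ we put $y=u-\e_i$, and $[y^t]f$ denotes the coefficient of $y^t$ in $f$.

\subsection{Conserved charges}

Let $L_{pq}(u)=K_{pq}+\sum_ie^{(i)}_{qp}/(u-\e_i)$ and $\partial=d/du$. The charges $C_{ikm}$ are defined by Talalaev's determinant, whose factors are ordered by rows:
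\begin{equation}\label{tal}
\cD=\mathrm{rdet}\big(\partial-L(u)\big)=\partial^n+\sum_{k=1}^n\Big(\chi_k+\sum_{i=1}^N\sum_{m=0}^{k-1}\frac{C_{ikm}}{(u-\e_i)^{k-m}}\Big)\partial^{n-k}.
\end{equation}
The $C_{ik0}$ are scalars, fixed by $\cD y^t=\prod_a(t-\ell_{ia})\,y^{t-n}+O(y^{t-n+1})$. This leaves $d=Nn(n-1)/2$ charges, those with $1\le m<k\le n$. Expanding (\ref{tal}) gives
\begin{equation}\label{c21}
C_{i21}=-R_i+|\omega_i|\tr K+\text{a scalar independent of }K .
\end{equation}
We rely on three results from the literature.

\medskip\noindent
{\bf(A)} The charges commute, and replacing $K$ by $\gamma K\gamma^{-1}$ conjugates them by the global action of $\gamma\in GL(n)$ \cite{Tal,MTV1}.

\medskip\noindent
{\bf(B)} All vector-valued solutions of $\cD F=0$ are entire. For diagonal $K$ with distinct entries they are in fact quasi-exponentials \cite{MTV2}. The statement for all $K$ follows from (A) and the continuity of solutions in $K$.

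\medskip\noindent
{\bf(C)} Realize $V_i$ inside $(\mathbb C^n)^{\otimes|\omega_i|}$. Label all these factors $\mathbb C^n$ by $\alpha$, and write $\alpha\in i$ and $z_\alpha=\e_i$ for those of site $i$. Let $\mathsf d_\alpha=\sum_{p,q}e^{(\alpha)}_{qp}\,\partial/\partial K_{pq}$. If $F_1,\dots,F_n$ solve $\cD F=0$ and take values in the algebra of charges, then for each partition $\sigma$ with at most $n$ parts
\begin{equation}\label{pl}
\det\big(\partial^{\sigma_b+n-b}F_a\big)=\det\big(\partial^{n-b}F_a\big)\;\prod_\alpha\Big(1+\frac{\mathsf d_\alpha}{u-z_\alpha}\Big)\mathsf s_\sigma(K),
\end{equation}
where $\mathsf s_\sigma(K)$ is the Schur polynomial in the eigenvalues of $K$. This is the theorem of Karp, Mukhin and Tarasov \cite{KMT} that the operators of \cite{ALTZ} are universal Pl\"ucker coordinates. It holds as an operator identity, coinciding $z_\alpha$ included, because these papers express the last factor and the ratio of the two determinants by the same Jacobi--Trudi polynomial in the coefficients of $\cD$ and their derivatives.

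\subsection{Bethe equations for the eigenvalues}

Let $D$ be the scalar operator obtained from (\ref{tal}) by replacing the $d$ charges with numbers $c_{ikm}$. Try to solve $Df=0$ at $\e_i$ by a series $f_{ib}=y^{\ell_{ib}}(1+O(y))$, setting $[y^{\ell_{ia}}]f_{ib}=0$ for $a<b$. The Frobenius recursion determines the other coefficients as polynomials in $c$ and $\chi$, and leaves
\begin{equation}\label{frob}
Df_{ib}=\sum_{a<b}\Phi_{iab}(c)\,y^{\ell_{ia}-n}.
\end{equation}
We call $D$ \emph{on-shell} if the $d$ polynomial equations $\Phi_{iab}(c)=0$ hold. The adjoint equation $D^\dagger g=0$ then has the solutions
\begin{equation}
g_{ia}=y^{n-1-\ell_{ia}}\big(1+O(y)\big)\;\propto\;\mathrm{Wr}(f_{ib},\,b\ne a)\big/\,\mathrm{Wr}(f_{i1},\dots,f_{in}),
\end{equation}
whose coefficients are again polynomials in $c$ and $\chi$.

Let $F_{ib}$ be the series $f_{ib}$ with the operators $C$ substituted for $c$. By (B), every solution of $\cD F=0$ with values in the algebra of charges is a power series in $y$. It is determined by its coefficients at the $n$ exponents $\ell_{ia}$, so by a dimension count these can be chosen freely. Hence $\cD F_{ib}=0$ and $\Phi_{iab}(C)=0$. In particular, every joint eigenvalue of the charges is on-shell.

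\section{Partition function}\label{part}

We begin with $su(2)$ spins of arbitrary lengths $s_i$, where no Bethe equations are needed. Let $B(u)=\sum_iS_i^+/(u-\e_i)$. Identify $\prod_i(S_i^+)^{m_i}\ket{\downarrow\dots\downarrow}$ with the monomial $\prod_it_i^{m_i}$, for $0\le m_i\le2s_i$, and let $\bra{m}$ be the dual basis. Given $M=\sum_im_i$ rapidities $\nu_a\notin\{\e_i\}$, put $Q(u)=\prod_a(u-\nu_a)$, $\Lambda=Q'/Q$ and
\begin{equation}
\rho_j(u)=\frac{Q(u)}{Q(\e_j)}\,\frac1{(u-\e_j)^{m_j}}\prod_{k\ne j}\Big(\frac{\e_j-\e_k}{u-\e_k}\Big)^{m_k}.
\end{equation}

\begin{theorem}\label{thZ}
For arbitrary spins and arbitrary rapidities,
\begin{equation}\label{Z}
\bra m\prod_{a=1}^MB(\nu_a)\ket{\downarrow\dots\downarrow}=(-1)^M\det_{N\times N}W,\qquad W_{ji}=\Res_{u=\e_j}\frac{\rho_j(u)}{u-\e_i}.
\end{equation}
\end{theorem}

\begin{proof}
The left side is $(-1)^M$ times the coefficient of $\prod_it_i^{m_i}$ in
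\[
G_\nu(t)=\prod_a\Big(1-\sum_i\frac{t_i}{\nu_a-\e_i}\Big).
\]
Pass to Sklyanin's variables $x_j$ \cite{Skl}, defined near $x_j=\e_j$ by
\[
1-\sum_i\frac{t_i}{u-\e_i}=\prod_j\frac{u-x_j}{u-\e_j},\qquad\text{that is,}\qquad t_i=(x_i-\e_i)\prod_{j\ne i}\frac{x_j-\e_i}{\e_j-\e_i}.
\]
Then $G_\nu=\prod_jQ(x_j)/Q(\e_j)$, so $G_\nu\prod_it_i^{-m_i}=\prod_j\rho_j(x_j)$. Also $\partial\log t_i/\partial x_j=1/(x_j-\e_i)$. Since $t_i/(x_i-\e_i)$ is close to $1$, Cauchy's formula for the coefficient may be taken over small circles around the points $x_j=\e_j$. It reads
\begin{equation}\label{int}
\oint\prod_j\frac{\rho_j(x_j)\,dx_j}{2\pi\mathrm i}\;\det\Big(\frac1{x_j-\e_i}\Big),
\end{equation}
and integrating row by row gives $\det W$.
\end{proof}

Because $Q(u)/Q(\e_j)=\exp\int_{\e_j}^u\Lambda$, row $j$ of $W$ is polynomial in $\Lambda(\e_j),\dots,\Lambda^{(m_j-1)}(\e_j)$. When all $m_i=1$, the matrix $-W^T$ is that of \cite{FS}. The case of a single $m_i>1$ was treated in \cite{FTM}. Taking $m_i=2s_i$ and $\{\nu\}=\{\mu\}\cup\{\lambda\}$ gives the off-shell scalar product of
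\begin{equation}\label{off}
\bra\mu=\bra{2s_1,\dots,2s_N}\prod_aB(\mu_a)\qquad\text{and}\qquad\ket\lambda=\prod_aB(\lambda_a)\ket{\downarrow\dots\downarrow},
\end{equation}
with $\Lambda=\Lambda^\mu+\Lambda^\lambda$.

\section{Scalar products}\label{scal}

We return to $\gl(n)$. Suppose that $K$ has a cyclic vector $v$, as it does when its eigenvalues are distinct. Let $\tilde K=K+vw^T$ be a second field, where $w$ is arbitrary and may vanish. In the basis $e_1=v$, $e_{q+1}=Ke_q+\chi_qv$, both matrices are in companion form:
\begin{equation}\label{comp}
K_{pq}=\delta_{p,q+1}-\delta_{p1}\chi_q,\qquad\tilde K_{pq}=\delta_{p,q+1}-\delta_{p1}\tilde\chi_q .
\end{equation}
By (A) we may work in this basis. Tildes mark objects attached to $\tilde K$. Let $\ket+$ be the product of the highest weight vectors and $\bra-$ the covector dual to the product of the lowest weight vectors.

For on-shell $D$ and $\tilde D$ define a $d\times d$ matrix, with rows $(i,\,a<b)$ and columns $(j,\,k>m\ge1)$, by
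\begin{equation}\label{J}
J(\tilde D,D)_{iab,\,jkm}=\Res_{u=\e_i}\;g_{ia}\,E_{jkm}\,\tilde f_{ib},\qquad E_{jkm}=(u-\e_j)^{m-k}\,\partial^{n-k}.
\end{equation}
Its entries are polynomials in the eigenvalues $c$ and $\tilde c$.

\begin{theorem}\label{main}
There is a constant $\kappa\ne0$, independent of the $\e_i$, the fields and the states, with the following properties.
\begin{itemize}
\item[(i)] For each on-shell $D$, the charges have exactly one left eigenvector $\bra D$ and one right eigenvector $\ket D$ with eigenvalues $c$, normalized by $\langle D|+\rangle=1$ and $\langle-|D\rangle=\kappa$. Every joint eigenvector is a multiple of one of these.
\item[(ii)] For all on-shell $D$ and $\tilde D$,
\begin{equation}\label{S}
\langle\tilde D|D\rangle=\det J(\tilde D,D).
\end{equation}
\end{itemize}
\end{theorem}

The description of the spectrum in (i) is known \cite{MTV3,FFR}, and we recover it along the way. The new statement is (ii).

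Let $\cJ$ be the matrix (\ref{J}) with $\tilde f_{ib}$ replaced by the operator series $\tilde F_{ib}$. Its entries commute, and we set
\begin{equation}\label{ket}
\ket D=\det\cJ\,\ket+ .
\end{equation}
We shall see that this vector does not depend on $\tilde K$. Choosing $\tilde K=K$ will show that it is an eigenvector, and leaving $\tilde K$ free will give its overlaps.

\subsection{Independence of the field}

Call a scalar differential operator with rational coefficients \emph{admissible} if, at each $\e_i$, it maps $y^t$ to $O(y^{t-n+1})$ for all $t$. The $E_{jkm}$ are admissible, and so are the $\partial^{n-r}$ with $1\le r\le n$.

\begin{lemma}\label{indep}
For fixed $D$, the vector $\det\cJ\ket+$ is independent of $\tilde\chi_1,\dots,\tilde\chi_n$. This remains true if the $E_{jkm}$ are replaced by any fixed admissible operators.
\end{lemma}

\begin{proof}
\emph{Step 1: expansion in minors.} For a partition $\sigma$ put $t_b=\sigma_b+n-b$ and
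\[
\Pi_{i\sigma}(\tilde K)=\det\big([y^{t_b}]\tilde F_{ia}\big)_{a,b=1}^n .
\]
We say that $\Pi_{i\sigma}$ has \emph{level $a$} if $\sigma_b=\omega_{ib}$ for all $b\le a$. The matrix is then block triangular with a unitriangular first block. So the operators of level $a$ are exactly the maximal minors of the coefficients of $\tilde F_{i,a+1},\dots,\tilde F_{in}$ at exponents below $\ell_{ia}$.

For admissible $E$, the residue of $g_{ia}Ef$ involves $[y^t]f$ only for $t<\ell_{ia}$. At fixed $(i,a)$, the determinant $\det\cJ$ is multilinear and alternating in the series $\tilde F_{ib}$, $b>a$, that enter the rows $(i,a,b)$. Therefore $\det\cJ$ is a linear combination of products
\begin{equation}\label{prod}
\prod_{a=1}^{n-1}\prod_{i=1}^N\Pi_{i,\sigma(i,a)}(\tilde K),\qquad\Pi_{i,\sigma(i,a)}\text{ of level }a,
\end{equation}
with scalar coefficients independent of $\tilde K$.

\emph{Step 2: action of one minor.} The Wronskian of the $\tilde F_{ia}$ begins with $\prod_{a<b}(\ell_{ia}-\ell_{ib})\,y^{|\omega_i|}$. Letting $u\to\e_i$ in (\ref{pl}), for an arbitrary field $X$, therefore gives
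\begin{equation}\label{Pi}
\Pi_{i\sigma}(X)\;\propto\;\prod_{\alpha\notin i}\Big(1+\frac{\mathsf d_\alpha}{\e_i-z_\alpha}\Big)\Gamma_{i\sigma}(X),\qquad\Gamma_{i\sigma}(X)=\prod_{\alpha\in i}\mathsf d_\alpha\;\mathsf s_\sigma(X),
\end{equation}
with a positive numerical factor. Let $P_\sigma$ project $(\mathbb C^n)^{\otimes|\sigma|}$ onto its isotypic component of highest weight $\sigma$. Since $\mathsf s_\sigma(X)\propto\tr(P_\sigma X^{\otimes|\sigma|})$, we have
\begin{equation}\label{Gam}
\Gamma_{i\sigma}(X)\;\propto\;\tr_{\rm aux}\big[P_\sigma\,(1\otimes X^{\otimes r})\big].
\end{equation}
The trace runs over $r=|\sigma|-|\omega_i|$ auxiliary copies of $\mathbb C^n$, and $\Gamma_{i\sigma}=0$ if $r<0$.

Let $N_{ia}=e^{(i)}_{11}+\dots+e^{(i)}_{aa}$. Its largest eigenvalue on $V_i$ is $\omega_{i1}+\dots+\omega_{ia}$. Call a vector \emph{$a$-full at $i$} if it lies in the corresponding eigenspace. Suppose that $\xi$ is $a$-full at $i$ and that $\Pi_{i\sigma}$ has level $a$. Then
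\[
P_\sigma(\xi\otimes e_{p_1}\otimes\dots\otimes e_{p_r})=0\qquad\text{unless }p_1,\dots,p_r>a,
\]
because otherwise the first $a$ components of the weight would add up to more than $\sigma_1+\dots+\sigma_a$. By (\ref{Gam}), $\Gamma_{i\sigma}(X)\xi$ depends only on the entries $X_{pq}$ with $p>a$. This has three consequences.
\begin{enumerate}
\item $\Pi_{i\sigma}(\tilde K)\xi=\Pi_{i\sigma}(K_a)\xi$, where $K_a$ is $\tilde K$ with its first $a$ rows set to zero. By (\ref{comp}), $K_a$ does not contain $\tilde\chi$.
\item Only generators $e_{qp}^{(\alpha)}$ with $p>a$ act on the other sites in (\ref{Pi}), and these never decrease $N_{ja}$. So any site $j\ne i$ which is $a$-full remains so.
\item For $b<a$, the matrix $K_a$ commutes with the projector on the first $b$ coordinates. By (A), $\Pi_{i\sigma}(K_a)$ commutes with $\sum_jN_{jb}$. So if all sites are $b$-full, they remain so.
\end{enumerate}

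\emph{Step 3: induction.} Apply the commuting factors of (\ref{prod}) to $\ket+$ in the order $a=n-1,\dots,1$. Assume that before level $a$ all sites are $b$-full for all $b\le a$, which holds at the start. By 2, each factor of level $a$ finds its own site $a$-full. By 1, its action is then independent of $\tilde\chi$. By 3, the assumption passes to level $a-1$.
\end{proof}

\subsection{Normalization}

\begin{lemma}\label{norm}
The number $\kappa=\bra-\det\cJ\ket+$ is non-zero and independent of the $\e_i$, of $D$ and of $\tilde K$. Moreover, $\ket+$ and $\bra-$ are cyclic for the algebra of charges of any field in companion form.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one site.} Call the eigenvalue of $\sum_{i,p}p\,e_{pp}^{(i)}$ the \emph{depth}. An operator has \emph{degree at most $t$} if it raises the depth by at most $t$.

Counting pole orders in (\ref{tal}) shows that $\tilde C_{ikm}$ is a polynomial of order at most $m$ in $\tilde K$, and that its part of order $m$ involves site $i$ only. By (A), each factor $\tilde K_{pq}$ comes with a change of depth $p-q$. Hence $\tilde C_{ikm}$ has degree at most $m$. Its part of degree $m$ is the charge $C^0_{km}$ of the model with the single site $i$ and the field $K_1=(\delta_{p,q+1})$. We mark this one-site model by a superscript $0$ and drop the index $i$ in it.

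In the Frobenius recursion at $\e_i$, the terms containing $\tilde\chi_k$, or $\tilde C_{jkm}$ with $j\ne i$, shift the exponent by at least $k$ and have degree less than $k$. So $[y^{\ell_{ib}+t}]\tilde F_{ib}$ has degree at most $t$, with top part $[y^{\ell_b+t}]F^0_b$. It follows that $\cJ_{iab,jkm}$ has degree at most $\ell_{ia}-\ell_{ib}-m$. Its part of that degree vanishes for $j\ne i$, and for $j=i$ equals
\begin{equation}\label{J0}
\cJ^0_{ab,km}=(\ell_a-m)_{n-k}\;[y^{\ell_a-m}]F^0_b ,
\end{equation}
where $(x)_r=x(x-1)\cdots(x-r+1)$.

Adding these degrees, $\det\cJ$ has degree at most $\sum_i\sum_{a<b}(\omega_{ia}-\omega_{ib})$. This is exactly the difference in depth between the lowest and the highest weight. Thus $\kappa$ is the product over the sites of the numbers $\bra-\det\cJ^0\ket+$, which proves the asserted independence.

\emph{Step 2: the one-site determinant factorizes.} Write $\cJ^0=UV$ with
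\[
U_{ab,\,a'm}=\delta_{aa'}\,[y^{\ell_a-m}]F^0_b,\qquad V_{am,\,km'}=\delta_{mm'}\,(\ell_a-m)_{n-k},\qquad1\le a,m\le n-1 .
\]
A set of pairs $(a,m)$ contributes to the Cauchy--Binet formula only if it contains $n-a$ pairs for each $a$ and $n-m$ pairs for each $m$. Filling in $a=1,2,\dots$ successively shows that the only such set is $\{a+m\le n\}$. The corresponding minor of $V$ is a product of Vandermonde determinants, so
\begin{equation}\label{fact}
\det\cJ^0=\pm\prod_{m=1}^{n-1}\ \prod_{a<b\le n-m}(\ell_a-\ell_b)\;\prod_{a=1}^{n-1}\Pi_{\sigma^a}(K_1),\qquad\sigma^a=(\omega_1,\dots,\omega_a,\omega_a,\dots,\omega_a).
\end{equation}

\emph{Step 3: it does not vanish.} Let $\xi_a$ be an extremal vector of weight $(\omega_1,\dots,\omega_{a-1},\omega_n,\dots,\omega_a)$. Thus $\xi_n$ is the highest and $\xi_1$ the lowest weight vector. We claim that $\Pi_{\sigma^a}(K_1)\xi_{a+1}$ is a non-zero multiple of $\xi_a$. By (\ref{fact}) this gives $\kappa\ne0$.

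First take $a=1$, so that $\mathsf s_{\sigma^1}(X)=(\det X)^{\omega_1}$. This function is multiplicative, so for invertible $X$
\[
\Gamma_{\sigma^1}(X)=(\det X)^{\omega_1}\,\Gamma_{\sigma^1}(1)\,\pi(X^{-1}),
\]
where $\pi$ is the action of $GL(n)$ on the site. By (\ref{Gam}), $\Gamma_{\sigma^1}(1)$ is a scalar there, and it is positive because $\sigma^1\supseteq\omega$. Let $X$ be $K_1$ with an additional entry $X_{1n}=\tau$. Then $\det X=\pm\tau$, and $\pi(X^{-1})\xi_2$ is $\tau^{-\omega_1}$ times a fixed non-zero multiple of $\xi_1$. The powers of $\tau$ cancel, and $\tau\to0$ gives the claim.

For general $a$, the vector $\xi_{a+1}$ is $a$-full, so we may replace $K_1$ by $K_a$. Let $V'$ be generated from $\xi_n$ by the $e_{pq}$ with $p,q\ge a$. It is the $\gl(n-a+1)$ module of highest weight $(\omega_a,\dots,\omega_n)$. For the field $K_a$, the entries $L_{pq}$ with $q<\min(p,a)$ annihilate $V'$. On $V'$-valued functions we therefore have
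\[
\cD=(\partial-\omega_1/y)\cdots(\partial-\omega_{a-1}/y)\,\cD',
\]
where $\cD'$ is the operator (\ref{tal}) of $\gl(n-a+1)$, with exponents $\ell_a,\dots,\ell_n$. On $V'$ the minor $\Pi_{\sigma^a}$ can thus be computed from the solutions of $\cD'$. This reduces the claim to the case $a=1$.

\emph{Step 4: cyclicity.} Still on one site, grade $S=\mathbb C[c_{km}]$ by $\deg c_{km}=m$. Let $I$ be the annihilator of $\xi_n$ under $c\mapsto C^0$, a homogeneous ideal of finite codimension. Let $J^0$ be (\ref{J0}) regarded as a matrix over $S$. By (\ref{frob}), $\Phi_{ab}=\sum_{k,m}J^0_{ab,km}c_{km}$. We know that $\Phi_{ab}\in I$, and Step 3 gives $\det J^0\notin I$.

Wiebe's argument \cite[Section 2.3]{BH} now shows that $I=(\Phi_{ab})$. Indeed, add to the $\Phi_{ab}$ terms of very high order which make them a regular sequence in the local ring at $0$. The socle of the resulting complete intersection is generated by $\det J^0$ plus terms of high order, which lie in $I$. Its surjection onto $S/I$ is non-zero on the socle, hence injective. Nakayama's lemma then removes the added terms.

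Since $\deg\Phi_{ab}=\ell_a-\ell_b$, we obtain
\[
\dim S/I=\prod_{a<b}(\ell_a-\ell_b)\Big/\prod_mm^{n-m},
\]
which is Weyl's formula for the dimension of the site. So $\xi_n$ is cyclic. Every non-zero invariant subspace contains the socle $\mathbb C\xi_1$, so the covector dual to $\xi_1$ is cyclic too. For $N$ sites, the top parts of the charges are the one-site charges. Cyclicity of $\ket+$ and $\bra-$ follows by induction on the depth.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We have $\tilde\cD\tilde F_{ib}=0$. Integration by parts gives $\Res g_{ia}D\tilde F_{ib}=\Res(D^\dagger g_{ia})\tilde F_{ib}=0$. Hence $\Res g_{ia}(\tilde\cD-D)\tilde F_{ib}=0$ for every row, where
\[
\tilde\cD-D=\sum_\beta(\tilde C_\beta-c_\beta)E_\beta+\sum_{r=1}^n(\tilde\chi_r-\chi_r)\,\partial^{n-r}
\]
and $\beta=(jkm)$ runs over the columns. This is a linear system for the $\tilde C_\beta-c_\beta$ over a commutative algebra. Let $\cJ_\beta[E]$ denote $\cJ$ with $E_\beta$ replaced by $E$. Cramer's rule gives
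\begin{equation}\label{cramer}
(\tilde C_\beta-c_\beta)\,\ket D=-\sum_{r=1}^n(\tilde\chi_r-\chi_r)\,\det\cJ_\beta[\partial^{n-r}]\,\ket+ .
\end{equation}

By Lemma \ref{indep}, $\ket D$ is the same vector for every $\tilde\chi$. Taking $\tilde\chi=\chi$ gives $C_\beta\ket D=c_\beta\ket D$, and Lemma \ref{norm} gives $\langle-|D\rangle=\kappa\ne0$. So every on-shell $D$ belongs to the joint spectrum, and therefore also has a left eigenvector. By cyclicity, a left eigenvector with given eigenvalues is determined by its value on $\ket+$, and a right eigenvector by its pairing with $\bra-$. This proves (i).

Now let $\tilde\chi$ be arbitrary and apply $\bra{\tilde D}$ to (\ref{ket}). Each $\tilde F_{ib}$ is replaced by its eigenvalue $\tilde f_{ib}$, which gives (\ref{S}). \qed

\medskip
As an illustration, take one site carrying $\mathbb C^3$. For eigenvalues $h$ of $K$ and $\tilde h$ of $\tilde K$, write $\det(t-\tilde K)/(t-\tilde h)=t^2+p_1t+p_2$. The matrix (\ref{J}) has determinant $\pm(h^2+p_1h+p_2)$. Up to the constant sign, this is the product of the eigenvectors $(1,p_1,p_2)$ and $(h^2,h,1)^T$.

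\section{Form factors}\label{ff}

\subsection{Local $\gl(n)$ generators}

Write $J_i[E]$ for the matrix $J(\tilde D,D)$ with the single operator $E_{i21}$ replaced by $E$.

\begin{theorem}\label{thF}
In the basis (\ref{comp}), for all on-shell $D$ and $\tilde D$ and all $1\le r\le n$,
\begin{equation}\label{F1}
\bra{\tilde D}e^{(i)}_{1r}\ket D=\det J_i\big[\delta_{r1}|\omega_i|E_{i21}-\partial^{n-r}\big].
\end{equation}
Now let $\tilde K=K=\mathrm{diag}(k_1,\dots,k_n)$ with distinct $k_p$, and normalize the eigenstates using $v=(1,\dots,1)^T$. In the basis where $K$ is diagonal,
\begin{equation}\label{F2}
\bra{\tilde D}e^{(i)}_{pq}\ket D=\det J_i\Big[|\omega_i|E_{i21}-\prod_{r\ne q}(\partial-k_r)\Big]
\end{equation}
if the weight of $\ket{\tilde D}$ is that of $\ket D$ plus that of $e_{pq}$. Otherwise the form factor vanishes.
\end{theorem}

\begin{proof}
Take $\beta=(i21)$. By (\ref{c21}) and (\ref{comp}),
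\[
\tilde C_\beta-C_\beta=\sum_r(\tilde\chi_r-\chi_r)\big(e^{(i)}_{1r}-\delta_{r1}|\omega_i|\big).
\]
Insert this into (\ref{cramer}) and use $C_\beta\ket D=c_\beta\ket D$. By Lemma \ref{indep}, the vectors $\det\cJ_\beta[\partial^{n-r}]\ket+$ do not depend on $\tilde\chi$. We may therefore compare the coefficients of $\tilde\chi_r-\chi_r$:
\[
\big(e^{(i)}_{1r}-\delta_{r1}|\omega_i|\big)\ket D=-\det\cJ_\beta[\partial^{n-r}]\,\ket+ .
\]
Applying $\bra{\tilde D}$ and using linearity in column $\beta$ gives (\ref{F1}).

In the companion basis, $\mathrm{adj}(t-K)\,v=(t^{n-1},\dots,t,1)^T$. So (\ref{F1}) says, in any basis and for any covector $x$, that the form factor of $\sum_{p,q}v_px_qe^{(i)}_{pq}$ is $\det J_i[E]$ with
\[
E=(x^Tv)\,|\omega_i|E_{i21}-x^T\mathrm{adj}(\partial-K)\,v .
\]
For diagonal $K$ and $x=e_q$, the right side of (\ref{F2}) is thus the form factor of $\sum_pe^{(i)}_{pq}$. The eigenstates have definite weights, by (A) and Theorem \ref{main}(i), so at most one value of $p$ contributes.
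\end{proof}

\subsection{Off-shell $S^+_i$ and $S^z_i$}

For $su(2)$, both states may be off-shell. We use the states (\ref{off}), with numbers of rapidities for which the matrix element is allowed by the magnetization. Since $S_i^+$ multiplies by $t_i$, the form factor $\bra\mu S^+_i\ket\lambda$ is (\ref{Z}) with $m_j=2s_j-\delta_{ij}$. The operator $S_i^z$ also leads to a single determinant, which is the reduction left open in \cite{FS}.

\begin{theorem}
Let $W$ be the matrix (\ref{Z}) for $m_j=2s_j$ and $\{\nu\}=\{\mu\}\cup\{\lambda\}$. For arbitrary rapidities, $\bra\mu S_i^z\ket\lambda=(-1)^M\det W^z$, where $W^z$ differs from $W$ only in column $i$:
\begin{equation}
W^z_{ji}=\Res_{u=\e_j}\rho_j(u)\Big(\Lambda^\lambda(u)-\frac{s_i}{u-\e_i}\Big).
\end{equation}
\end{theorem}

\begin{proof}
The operator $S_i^z+s_i$ acts as $t_i\partial/\partial t_i$. It therefore inserts the factor $\partial\log G_\lambda/\partial\log t_i$ into (\ref{int}). By the chain rule, this factor times the Jacobian is the Jacobian with $\log t_i$ replaced by $\log G_\lambda$. Finally, $\partial\log G_\lambda/\partial x_j=\Lambda^\lambda(x_j)$.
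\end{proof}

\section{Applications}\label{app}

\subsection{Spins of arbitrary length}

For $n=2$ and $\omega_i=(2s_i,0)$ there is one eigenvalue $c_i$ per site, and
\[
D=\partial^2+\Big(\chi_1-\sum_i\frac{2s_i}{u-\e_i}\Big)\partial+\chi_2+\sum_i\frac{c_i}{u-\e_i}.
\]
With $f_i=f_{i2}=1+O(y)$, the matrix (\ref{J}) is the $N\times N$ matrix
\begin{equation}
J_{ij}=\Res_{u=\e_i}\frac{e^{\chi_1(u-\e_i)}f_i(u)\tilde f_i(u)}{(u-\e_j)(u-\e_i)^{2s_i}}\prod_{k\ne i}\Big(\frac{\e_i-\e_k}{u-\e_k}\Big)^{2s_k}.
\end{equation}
The conventions of \cite{FS} correspond to $\chi_1=-2/g$, $\chi_2=0$ and $c_i=2s_i\Lambda(\e_i)$. For spins $\frac12$, the matrix $-J^T$ is then their scalar product matrix.

For a solution of the Bethe equations one has $DQ=0$, so $Q(u)/Q(\e_j)$ agrees with $f_j$ through order $y^{2s_j}$. The overlaps (\ref{Z}) with product states are therefore also determined by the $N$ numbers $c_i$. Hence every factor in the spectral sum for central spin decoherence is an $N\times N$ determinant in these numbers, whatever the lengths of the central and bath spins.

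\subsection{Quantum quenches}

Let the $\e_i$ be real and $K$ Hermitian with cyclic vector $v$, and quench the field to $\tilde K=K+\tau vv^\dagger$ with $\tau$ real. The charges are then Hermitian \cite{MTV1}, so left eigenvectors are proportional to the adjoints of right eigenvectors. The transition probabilities are
\begin{equation}\label{prob}
P_{D\to\tilde D}=\frac{\det J(\tilde D,D)\,\det J(D,\tilde D)}{\det J(D,D)\,\det J(\tilde D,\tilde D)} .
\end{equation}

The same formula covers a change $k_q\to k_q+\tau$ of one entry of a diagonal field, provided that the entries are distinct before and after. To see this, take $v=(1,\dots,1)^T$. The matrix $K+\tau ve_q^T$ is conjugate to the new field by a unipotent matrix which differs from $1$ only in column $q$. Such a conjugation does not change overlaps between states of equal weight. For these states (\ref{prob}) holds, and all other transitions are forbidden.

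\section{Conclusions}

The eigenvalue-based determinants known for spins $\frac12$ extend to the rational Gaudin model of any rank $n$ with any finite-dimensional irreducible representations. The matrix (\ref{J}) gives norms and overlaps, and changing one of its columns gives the form factor of any local generator. For $su(2)$ the formulas have counterparts with both states off-shell.

For $n>2$ we have not treated off-shell nested Bethe vectors, nor overlaps between arbitrary pairs of fields. Fields without a cyclic vector, for which the eigenstates form multiplets, and anisotropic models also lie outside these results.

\end{document}
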